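\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Efficient and Near-Optimal Private Estimation of Black-Box Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic task in differential privacy (DP) is to privatize an estimator $f$ that
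can only be evaluated as a black box. Steinke and Steinke (COLT 2026) showed how
the number of evaluations trades off against the number of records given up for
privacy. Their algorithm solves a hitting set problem, and they left
computational efficiency open. Brown, Linder, Majid and Singhal (2026) gave an
efficient approximate-DP algorithm for \emph{monotone} $f$.

In this paper, we resolve the problem for arbitrary $f$, under pure DP. Suppose
that there are $n$ records and that $f$ maps $n-m$ records to an ordered set of
size $K$. For a failure probability $\beta$, let $t=\eps^{-1}\ln(K/\beta)$. Our
Restart Mechanism is $\eps$-DP for every $f$, makes
$O(\ln(K/\beta))\cdot(n/m)^{O(t)}$ evaluations in expectation, and spends $O(n)$
time per evaluation. It builds on the Poissonized sampling with a randomized rate
that Chaturvedi, Henzinger and Upadhyay (2026) introduced for generalized private
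testing.

A second algorithm and a new lower bound determine the constant in the exponent.
For fixed $m/n$ and $\beta$, as $\eps\to0$, $K\to\infty$ and $n/t\to\infty$, the
optimal number of evaluations is $K^{(2+o(1))\ln(n/m)/\eps}$, and it is attained
with polynomial work per evaluation.
\end{abstract}
\maketitle

\section{Introduction}

The standard way to release a statistic $f$ under differential privacy (DP) is to
add noise proportional to its sensitivity. This is not possible when $f$ is a
complicated or untrusted program, whose sensitivity may be unknown or very large.
In that case we want a \emph{privacy wrapper}: an algorithm that evaluates $f$ on
subsets of the data, is private for every $f$, and is accurate whenever $f$ is.

The classical wrapper is \emph{subsample-and-aggregate}~\cite{NRS07}. It evaluates
$f$ on about $t$ disjoint parts of the dataset, where $t$ is the number of
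corrupted records that a private algorithm must tolerate. It is fast, but it
multiplies the sample complexity by $t$. Linder, Raskhodnikova, Smith and
Steinke~\cite{LRSS25}, building on Fang, Dong and Yi~\cite{FDY22}, give up only
$O(t)$ of the $n$ records, at the price of $n^{O(t)}$ evaluations.

Steinke and Steinke~\cite{SS26} interpolate between these extremes. If $m$ records
may be given up, about $(n/m)^{O(t)}$ evaluations suffice. To aggregate the
values, however, they solve a minimum hitting set problem, and the running time
remains $n^{O(t)}$. They leave computational efficiency open. Brown, Linder, Majid
and Singhal~\cite{BLMS26} obtain an efficient trade-off when $f$ is promised to be
monotone, and name efficient algorithms for arbitrary functions as the next goal.

Thus the known methods that improve on subsample-and-aggregate
\begin{enumerate}
\item take time $n^{O(t)}$, even when they make few
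  evaluations~\cite{LRSS25,SS26}; or
\item give only approximate DP, and only under a promise on $f$ that the curator
  cannot check~\cite{BLMS26}.
\end{enumerate}
We remove both restrictions. Section~\ref{sec:problem} defines the problem, and
Sections~\ref{sec:contrib} and~\ref{sec:introapp} state our results and their
applications. Section~\ref{sec:overview} explains the ideas and where they come
from, and Section~\ref{sec:discussion} discusses the scope of the results.

\subsection{Problem description}\label{sec:problem}

A dataset is a tuple $X\in\calX^n$, and two datasets are \emph{neighboring} if
they differ in one entry. For $T\subseteq[n]$, we write $X_T$ for the subtuple
indexed by $T$. Fix $1\le m<n$ and let $N=n-m$. The estimator is an arbitrary
function $f:\calX^N\to[K]$, where $[K]$ stands for any ordered set of size
$K\ge2$. Throughout,
\[
 \eps\in(0,1],\qquad \beta\in(0,1/6],\qquad t:=\frac1\eps\ln\frac K\beta .
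\]

\begin{defn}[Privacy wrapper]
An \emph{$\eps$-DP wrapper} is a randomized algorithm $W$ that receives $X$ and
accesses $f$ only through \emph{queries} $f(X_T)$ with $|T|=N$. For every $f$, all
neighboring $X,X'$ and all $y\in[K]$, it must satisfy
$\Pr[W^f(X)=y]\le e^\eps\Pr[W^f(X')=y]$.
\end{defn}

\begin{defn}[Accuracy and cost]\label{def:cost}
A wrapper has \emph{cost} $k$ and \emph{failure probability} $\beta$ if it makes
at most $k$ queries in expectation on every input, and if for every $f$, every
distribution $\calD$ on $\calX$ and every interval $I\subseteq[K]$,
\[
 \Pr_{X\sim\calD^n}[W^f(X)\notin I]\;\le\;\beta+k\cdot\Pr_{Y\sim\calD^N}[f(Y)\notin I].
\]
\end{defn}

This is the statistical notion of accuracy of~\cite{SS26}. The wrapper knows
neither $\calD$ nor $I$. In running times, a query, an operation on real numbers,
and a draw from a standard distribution each count as one step.

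\subsection{Our contributions}\label{sec:contrib}

Our first result is an efficient wrapper along the whole trade-off curve.

\begin{thm}[Upper bound, informal version of Theorem~\ref{thm:global}]\label{thm:intro1}
There is a constant $C$ such that, whenever $m\ge Ct$ and $N\ge C$, the Restart
Mechanism is an $\eps$-DP wrapper with failure probability $\beta$ and cost
\[
 k=O(\ln(K/\beta))\cdot(n/m)^{O(t)}.
\]
It runs in expected time $O(nk)$ and uses $O(n)$ words of memory.
\end{thm}

When a constant fraction of the data may be given up, a second construction
improves the exponent.

\begin{thm}[Sharp exponent, informal version of Theorem~\ref{thm:sharp}]\label{thm:intro2}
Fix $m/n\in(0,1)$ and $\theta>0$, and let
\[
 \tau=\Bigl\lceil\tfrac1\eps\bigl(\sqrt{2\ln(2K/\beta)}+\sqrt{\ln(2/\beta)}\bigr)^2\Bigr\rceil,
 \qquad\text{or}\qquad
 \tau=\Bigl\lceil\tfrac2\eps\ln\tfrac1{2\beta}\Bigr\rceil\ \text{ if }K=2 .
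\]
If $n/\tau$ exceeds a suitable constant, there is an $\eps$-DP wrapper with
failure probability $\beta$, cost $k=O((n/m)^{(1+\theta)\tau})$ and running time
$O(k(n+\tau^3))$.
\end{thm}

\head{Comparison with \cite{SS26}.}
We replace their $n^{O(t)}$ running time by polynomial work per query. Their upper
and lower bounds leave the constant in the exponent undetermined. In addition,
their queries form a covering design, so there are always $\Omega(t)$ of them.
When $N\le n/t$, Theorem~\ref{thm:intro1} needs only $O(\eps t)$ queries.

\head{Comparison with \cite{BLMS26}.}
For $N\le n/2$ we have $(n/m)^{O(t)}=e^{O(tN/n)}$, which is the trade-off that they
obtain. Theorem~\ref{thm:intro1} achieves it without monotonicity and with
$\delta=0$. Table~\ref{tab:comp} summarizes these comparisons.

\begin{table}[t]
\centering\small
\caption{Wrappers that give up $m$ records. Polynomial factors in $t$ and $\ln n$
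are suppressed, as is a factor of $n$ in the time. The last two rows take $m/n$
and $\beta$ fixed, $\eps\to0$, $K\to\infty$ and $n/t\to\infty$.}
\label{tab:comp}
\begin{tabular}{@{}lllll@{}}
\toprule
 & Functions & Privacy & Queries & Time\\
\midrule
\cite{LRSS25}, $m=\Theta(t)$ & arbitrary & pure & $n^{O(t)}$ & $n^{O(t)}$\\
\cite{SS26} & arbitrary & pure & $(n/m)^{O(t)}$ & $n^{O(t)}$\\
\cite{BLMS26} & monotone & approximate & $e^{O(tN/n)}$ & $e^{O(tN/n)}$\\
Theorem~\ref{thm:intro1} & arbitrary & pure & $(n/m)^{O(t)}$ & $(n/m)^{O(t)}$\\
\midrule
Theorem~\ref{thm:intro2} & arbitrary & pure & $(n/m)^{(2+o(1))t}$ & $(n/m)^{(2+o(1))t}$\\
Theorem~\ref{thm:intro3} (lower bound) & arbitrary & pure & $(n/m)^{(2-o(1))t}$ & \\
\bottomrule
\end{tabular}
\end{table}

\medskip
Both upper bounds are nearly optimal, even among wrappers with unlimited
computation.

\begin{thm}[Lower bound, informal version of Theorem~\ref{thm:lower}]\label{thm:intro3}
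Let $t^*=\frac2\eps\ln\frac K{4\beta}$. The cost $k$ of an $\eps$-DP wrapper with
failure probability $\beta$ satisfies
\[
 k\ge\tfrac13(n/m)^{\Omega(t)}\qquad\text{and}\qquad
 k\ge\frac{\eps\beta}{K}\,(n/m)^{t^*-6}.
\]
\end{thm}

The first bound is of the kind proved in~\cite{SS26,BLMS26}. It shows that the
cost in Theorem~\ref{thm:intro1} is polynomial in the optimal cost, up to the
factor $\ln(K/\beta)$. The second bound is new. Fix $m/n$ and $\beta$, let
$\eps\to0$ and $n/t\to\infty$, and suppose that $K=2$ or $K\to\infty$. Then
$\tau=(1+o(1))t^*$ and $\ln(K/(\eps\beta))=o(t^*)$, so the optimal cost is
$(n/m)^{(1+o(1))t^*}$.

\subsection{Applications}\label{sec:introapp}

Let $\eps$ and $\kappa>0$ be constants, and let $K$ and $1/\beta$ be polynomial in
$N$. Take any polynomial-time estimator on $N$ samples whose error probability is
a small enough inverse polynomial. Our results make it $\eps$-DP in polynomial
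time, with the same accuracy, from $(1+\kappa)N$ samples. The time bounds
of~\cite{LRSS25,SS26} are $N^{O(\log N)}$ in this setting.
Section~\ref{sec:app} works out one example, a single coefficient of a linear
regression.

\subsection{Technical overview}\label{sec:overview}

Estimation reduces to testing, so consider a predicate $\phi$ that is almost always
$0$, or almost always $1$, on random subsets of the data. For $S\subseteq[n]$, let
$p(S)$ be the probability that $\phi=1$ on a random subset of $S$.

\head{Achieving Privacy, Step 1: A stable probability.}
A random subset misses any given record with a known probability. Hence adding a
record to $S$ can decrease $p(S)$ only by a bounded factor. It can increase $p(S)$
arbitrarily. We therefore pass to
\[
 g(S)=\frac1{1+(\Lambda-1)p(S)}
\]
for a large $\Lambda$. Adding a record can \emph{increase} $g$ only by a bounded
factor. Averaging over a random $S$ preserves this and also bounds the decrease,
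so $G=\Ex[g(S)]$ is multiplicatively stable in both directions, for every $\phi$.
The averaging step is the observation of Ghazi, Kamath, Kumar, Manurangsi and
Sealfon~\cite{GKKMS24} that subsampling makes one-sided privacy two-sided.

\head{Achieving Privacy, Step 2: Poissonization.}
We cannot compute $G$, but we can toss a coin with bias $G$. Draw $S$, evaluate
$\phi$ on a geometric number of random subsets of $S$, and declare success if no
$1$ appears. Testing a stable probability from samples is the problem of Liu and
Talwar~\cite{LT19}, and we use the solution of Chaturvedi, Henzinger and
Upadhyay~\cite{CHU26}. If the number of tosses is $\Po(\rho e^Z)$, the number of
successes is $\Po(\rho e^{Z+\ln G})$. The data now only shift $Z$, so noise in $Z$
gives pure DP, with no estimation error to account for.

\head{Achieving Efficiency.}
Since $G$ can be as small as $1/\Lambda$, we need many tosses, and one toss can
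take about $\Lambda$ queries. These costs do not multiply. We abandon a toss at its
first $1$ and stop at the first success. The geometric distribution is memoryless,
so the whole test makes at most $\Lambda$ queries in expectation, however large $Z$
is.

\head{Achieving the Sharp Exponent.}
The score used in~\cite{SS26} is the least number of records whose deletion removes
all queries with $\phi=1$. We relax it to a game. The records are processed in
groups, and the deleter sees which part of a group the query uses before moving on
to the next group. The value of this game still has sensitivity $1$, and it is
computed in one pass over a tree. Products of small covering designs, as
in~\cite{GKP95}, withstand this stronger deleter at almost no extra cost.

\subsection{Discussion}\label{sec:discussion}

The constant in the exponent of Theorem~\ref{thm:intro1} is large, and we have not
optimized it. The sharp exponent is proved only for constant $m/n$, by a
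combinatorial argument that does not need Poissonization. In that regime one can
also get time $e^{O(t)}$ by merging the records into $O(t)$ blocks and searching
over blocks exhaustively. This loses a factor of $e^{\Theta(t)}$, which
Theorem~\ref{thm:intro2} avoids. Our privacy guarantees concern the output and not
the running time. We treat one-dimensional ranges only; see~\cite{AAS26} for
high-dimensional functions.

\section{Preliminaries}

\begin{defn}[Distributions]
We write $\Po(\lambda)$ for the Poisson distribution with mean $\lambda$. The
distribution $\Lap(\sigma)$ has density $e^{-|z|/\sigma}/(2\sigma)$, and
$\Exp(\sigma)$ has density $e^{-z/\sigma}/\sigma$ on $z\ge0$. For a finite set $S$,
a draw from $\Sub_s(S)$ keeps each element of $S$ independently with probability
$s$.
\end{defn}

\begin{lem}[Standard facts]\label{lem:facts}\leavevmode
\begin{enumerate}
\item \textbf{Thinning.} Among $\Po(\lambda)$ independent trials with success
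  probability $G$, the number of successes is $\Po(\lambda G)$.
\item \textbf{Binomial tails.} For $0<p<a<1$,
  \[
   \Pr[\Bin(n,p)\ge an]\le
   \exp\Bigl(-n\Bigl(a\ln\frac ap+(1-a)\ln\frac{1-a}{1-p}\Bigr)\Bigr)\le e^{-2n(a-p)^2}.
  \]
  Also, $\Pr[\Bin(n,p)\le\lceil np\rceil]\ge1/2$.
\item \textbf{Composition}~\cite{DR14}. An algorithm that accesses the data only
  through at most $j$ adaptively chosen $\eps_0$-DP mechanisms is $j\eps_0$-DP.
\end{enumerate}
\end{lem}

\section{The Restart Test}

In this section $\phi$ is an arbitrary $\{0,1\}$-valued function on tuples of any
length. Given a sampling rate $s\in(0,1)$ and a privacy parameter $\eps_0>0$, set
\begin{equation}\label{eq:params}
 s_1=\frac{2s}{1+s},\quad s_2=\frac{1+s}2,\quad \Delta=2\ln\frac{1+s}{1-s},\quad
 \rho=400\,e^{6\Delta/\eps_0},\quad\Lambda=\rho^2 .
\end{equation}
Note that $s_1s_2=s$.

\begin{alg}[Restart Test]\label{alg:test}\leavevmode
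\begin{enumerate}
\item Draw $Z\sim\Lap(\Delta/\eps_0)$ and $M\sim\Po(\rho e^Z)$.
\item Run $M$ \emph{trials}. In each, draw $S\sim\Sub_{s_1}([n])$ and repeat the
  following two steps.
  \begin{enumerate}
  \item With probability $1/\Lambda$, output $0$ and halt.
  \item Draw $T\sim\Sub_{s_2}(S)$. If $\phi(X_T)=1$, end the trial.
  \end{enumerate}
\item Output $1$.
\end{enumerate}
\end{alg}

\begin{defn}[Execution variables]
For $S\subseteq[n]$, define
\[
 p_X(S)=\Pr_{T\sim\Sub_{s_2}(S)}[\phi(X_T)=1],\qquad
 g_X(S)=\frac1{1+(\Lambda-1)p_X(S)},
\]
and let $G(X)=\Ex_{S\sim\Sub_{s_1}([n])}[g_X(S)]$. A trial \emph{succeeds} if it
halts in step 2(a).
\end{defn}

\subsection{Privacy analysis}

\begin{lem}[Poisson representation]\label{lem:rep}
Algorithm~\ref{alg:test} outputs $1$ with probability
$\Ex_Z[\exp(-\rho e^{Z+\ln G(X)})]$.
\end{lem}

\begin{proof}
Given $S$, the success probability $g$ of a trial satisfies
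$g=\frac1\Lambda+(1-\frac1\Lambda)(1-p_X(S))g$. Solving gives $g=g_X(S)$, so each
trial succeeds with probability $G(X)$, independently. The output is $1$ exactly
when none of the $M$ trials would succeed. By thinning, given $Z$ this has
probability $\exp(-\rho e^ZG(X))$.
\end{proof}

\begin{lem}[Two-sided stability]\label{lem:stable}
For every $\phi$ and all neighboring $X,X'$, we have
$|\ln G(X)-\ln G(X')|\le\Delta$.
\end{lem}

\begin{proof}
Suppose that $X$ and $X'$ differ in entry $i$, and let
$S\subseteq[n]\setminus\{i\}$. A draw from $\Sub_{s_2}(S\cup\{i\})$ omits $i$ with
probability $1-s_2$, and is then a draw from $\Sub_{s_2}(S)$. Hence
$p_X(S\cup\{i\})\ge(1-s_2)p_X(S)$, and so
\[
 0\le g_X(S\cup\{i\})\le\frac{g_X(S)}{1-s_2}.
\]
Let $G_0$ be the mean of $g_X(S)$ over $S\sim\Sub_{s_1}([n]\setminus\{i\})$. It does
not depend on entry $i$. Conditioning on whether the outer sample contains $i$
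gives
\[
 \frac{1-s}{1+s}\,G_0=(1-s_1)G_0\;\le\;G(X)\;\le\;
 \Bigl(1-s_1+\frac{s_1}{1-s_2}\Bigr)G_0=\frac{1+s}{1-s}\,G_0 .
\]
The same bounds hold for $G(X')$, and the ratio of the two ends is $e^\Delta$.
\end{proof}

\begin{lem}[Privacy of the Restart Test]\label{lem:privacy}
Algorithm~\ref{alg:test} is $\eps_0$-DP for every $\phi$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rep}, the probability of either output has the form
$\Ex[\psi(Z+\ln G(X))]$, for a nonnegative function $\psi$ that does not depend on
$X$. By Lemma~\ref{lem:stable}, passing to $X'$ shifts the argument by at most
$\Delta$. Such a shift changes the density of $\Lap(\Delta/\eps_0)$ by a factor of
at most $e^{\eps_0}$.
\end{proof}

\section{Accuracy Guarantees}

We first analyze a single test, and then use tests to search the range $[K]$.

\begin{lem}[Accuracy and cost of one test]\label{lem:one}
Algorithm~\ref{alg:test} evaluates $\phi$ at most $\Lambda$ times in expectation
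and runs in expected time $O(n\Lambda)$. If $c\in\{0,1\}$ satisfies
\[
 \Pr_{T\sim\Sub_s([n])}[\phi(X_T)\ne c]\le\frac1{200\Lambda},
\]
then it outputs $c$ with probability at least $0.99$.
\end{lem}

\begin{proof}
\textbf{Cost.} Every execution of step 2(a) halts the algorithm with probability
$1/\Lambda$, so this step is executed at most $\Lambda$ times in expectation. Every
trial executes it at least once, and it precedes every evaluation. Drawing a subset
takes time $O(n)$.

\head{Constant predicates.}
With probability $1-e^{-6}>1-1/400$ we have $|Z|\le6\Delta/\eps_0$. On this event,
$\rho e^Z\ge400$ and $\rho e^Z/\Lambda\le1/400$. If $\phi\equiv0$, then $G=1$, and
by Lemma~\ref{lem:rep} the error probability is at most $1/400+e^{-400}$. If
$\phi\equiv1$, then $G=1/\Lambda$, and it is at most $1/400+1/400$. In both cases it
is at most $1/200$.

\head{General predicates.}
Run the test on $\phi$ and on the constant predicate $c$ with the same randomness.
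The two runs agree unless the constant run draws a set $T$ with $\phi(X_T)\ne c$.
In the constant run, the control flow is independent of the sets drawn, and each
$T$ has distribution $\Sub_s([n])$. The expected number of such sets is therefore
at most $\Lambda/(200\Lambda)=1/200$.
\end{proof}

\subsection{Global accuracy guarantee}

Now let $F$ map tuples of any length to $[K]$. Set
\[
 h=\lceil\log_2K\rceil,\qquad J=2h+\lceil500\ln(1/\beta)\rceil,\qquad\eps_0=\eps/(3J).
\]
For $1\le y<K$, let $\Test(y)$ denote a fresh run of Algorithm~\ref{alg:test} on
the predicate $\mathbf 1[F>y]$. Define $\Test(0)=1$ and $\Test(K)=0$. We search with
the backtracking walk of Feige, Raghavan, Peleg and Upfal~\cite{FRPU94}. We change
its output rule, because tests inside the target interval carry no guarantee.

\begin{alg}[Restart Mechanism]\label{alg:search}
Consider a binary tree of height $h$ whose nodes are intervals. The root is
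$[1,K]$, the leaves are singletons, and the children of a node partition it. Start
at the root. In each of $J$ rounds, at the current node $[l,r]$:
\begin{enumerate}
\item if $\Test(l-1)=0$, record $l$ and move to the parent;
\item otherwise, if $\Test(r)=1$, record $r$ and move to the parent;
\item otherwise, if $l=r$, record $l$ and stay;
\item otherwise, let the children be $[l,c]$ and $[c+1,r]$. Move to the second if
  $\Test(c)=1$, and to the first if not.
\end{enumerate}
Output the lower median of the recorded values.
\end{alg}

\begin{lem}[Quantile guarantee]\label{lem:search}
Algorithm~\ref{alg:search} is $\eps$-DP for every $F$, and evaluates $F$ at most
$3J\Lambda$ times in expectation. If an interval $I$ satisfies
$\Pr_{T\sim\Sub_s([n])}[F(X_T)\notin I]\le1/(200\Lambda)$, then the output lies in
$I$ with probability at least $1-\beta$.
\end{lem}

\begin{proof}
There are at most $3J$ tests, so the first two claims follow from
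Lemmas~\ref{lem:privacy} and~\ref{lem:one} and composition.

Write $I=[a,b]$. Call a run of $\Test(y)$ \emph{wrong} if $y<a$ and it returns $0$,
or if $y\ge b$ and it returns $1$. By Lemma~\ref{lem:one}, each run is wrong with
probability at most $0.01$, given the past. A round is \emph{clean} if none of its
tests is wrong. Let $U$ be the number of rounds that are not clean. Then $U$ is
stochastically dominated by $\Bin(J,0.03)$, so
\[
 \Pr[U\ge J/16]\le e^{-2J(1/16-0.03)^2}\le e^{-J/500}\le\beta .
\]
Assume from now on that $U<J/16$. Call a node \emph{good} if it meets $I$, and
\emph{bad} otherwise.

\head{Clean rounds at good nodes.}
Here $l\le b$ and $r\ge a$. In case (1) we have $l-1\ge a$, and in case (2) we have
$r<b$. So in cases (1)--(3) the recorded value lies in $I$. In case (4), the answer
$1$ implies $c<b$ and the answer $0$ implies $c\ge a$. In all four cases the next
node is good.

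\head{Clean rounds at bad nodes.}
If $l>b$, then case (1) applies. If $r<a$, then case (2) applies. Either way, the
walk moves to the parent. The distance to the nearest good ancestor starts at $0$,
increases only in rounds that are not clean, and then by at most $1$. Hence there
are at most $U$ clean rounds at bad nodes.

\head{Counting records.}
It follows that at most $2U<J/8$ recorded values lie outside $I$. Every round
either descends or records a value, and the number of descents is at most $h$ plus
the number of records. So there are at least $(J-h)/2\ge J/4$ records. More than
half of them lie in $I$, and so does their median.
\end{proof}

\begin{thm}[Global utility]\label{thm:global}
There are absolute constants $C,C_1$ such that, if $m\ge Ct$ and $N\ge C$, there is
an $\eps$-DP wrapper with failure probability $\beta$ and cost
$k\le3\cdot400^2J\,(n/m)^{C_1t}$. It runs in expected time $O(nk)$ and uses $O(n)$
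words of memory.
\end{thm}

\begin{proof}
Let $q=m/n$, $L=\ln(1/q)$ and $s=1-q^2$. If $|T|\ge N$, let $F(X_T)$ be the value of
$f$ on the first $N$ entries of $X_T$. Otherwise let $F(X_T)=1$. Run
Algorithm~\ref{alg:search} on $F$, and put $k=3J\Lambda$. Privacy is given by
Lemma~\ref{lem:search}.

\head{Cost.}
Since $1+s\le1/(1-s)$, we have $\Delta\le8L$. By~\eqref{eq:params},
\[
 \Lambda\le400^2e^{288JL/\eps}\le400^2e^{C_1tL},
\]
because $J=O(\ln(K/\beta))$. The time bound follows from Lemma~\ref{lem:one}. The
algorithm stores two subsets, a path in the tree, and $J=O(n)$ recorded values.

\head{Undersized subsets.}
The number of indices omitted by $T\sim\Sub_s([n])$ is $\Bin(n,q^2)$. By
Lemma~\ref{lem:facts},
\[
 \Pr[|T|<N]\le\exp\bigl(-n\,(qL-(1-q)\ln(1+q))\bigr).
\]
The ratios $(1-q)/L$ and $\ln(1+q)/q$ are both at most $1$. The first is below $5/6$
for $q\le1/2$, and the second is below $5/6$ for $q\ge1/2$. Hence
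$\Pr[|T|<N]\le e^{-mL/6}$. Moreover, $mL\ge mN/n\ge\min(m,N)/2$. For large enough
$C$ we thus have $mL/12\ge C_1tL$ and $mL/12\ge3\ln400$. These give
$\Pr[|T|<N]\le1/(400\Lambda)$.

\head{Failure probability accounting.}
Let $\beta_f=\Pr_{Y\sim\calD^N}[f(Y)\notin I]$, and let $\pi(X)$ be the probability
over $T$ that $|T|\ge N$ and $F(X_T)\notin I$. For $X\sim\calD^n$ we have
$\Ex[\pi(X)]\le\beta_f$. By Markov's inequality, $\pi(X)\le1/(400\Lambda)$ except
with probability $400\Lambda\beta_f\le k\beta_f$. When this inequality holds,
Lemma~\ref{lem:search} applies, and the output is outside $I$ with probability at
most $\beta$.
\end{proof}

\section{The Sharp Exponent}

In this section we fix $q\in(0,1)$ and $\theta>0$, and assume that $m\ge qn$.
Constants may depend on $q$ and $\theta$. We build a tree of queries, define a
score on it, and then release a value using the score.

\begin{defn}[Query tree]\label{def:tree}
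Take $\ell$ disjoint \emph{groups} of indices in $[n]$, each divided into $b$
\emph{blocks}. A \emph{query tree with budget $\tau$} is a rooted tree with all
leaves at depth $\ell$ and the following properties.
\begin{enumerate}
\item Each node $v$ at depth $i\ge1$ has a label $A_v\subseteq[b]$, which lists the
  blocks of group $i$ that it \emph{omits}.
\item For each leaf, the blocks not omitted along its path contain at least $N$
  indices. The first $N$ of these form its query.
\item Each node has a nonnegative integer budget, and the root has budget $\tau$.
  If an inner node has budget $r$, then for every $R\subseteq[b]$ with $|R|\le r$ it
  has a child $v$ with $A_v\supseteq R$ and budget $r-|R|$.
\end{enumerate}
\end{defn}

\begin{lem}[Small query trees]\label{lem:tree}
There are constants $b,C$ such that, for every integer $\tau\ge1$ with $n\ge C\tau$,
there is a query tree with budget $\tau$, depth $O(\tau)$ and at most
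$Cq^{-(1+\theta)\tau}$ leaves. It can be built in time linear in its size.
\end{lem}

\begin{proof}
Let $q_1=q^{1+\theta/2}$ and $\kappa=(q-q_1)/3$. Choose $b\ge1/\kappa$ so large that
$\ln(17b^2)\le\kappa b\,(\theta/2)\ln(1/q)$. Let $\ell=\lceil\tau/(\kappa b)\rceil$
and $B=\ell b$, so that $\tau\le\kappa B$ and $\ell\le\kappa B$. For large enough $C$
we also have $B\le\kappa n$. Use $B$ blocks of size $\lfloor n/B\rfloor$. This
leaves at most $\kappa n$ indices unused.

\head{Designs for one group.}
For each $0\le r\le b$ we construct a family $\calC_r$ of at most $3bq_1^{-r}$
subsets of $[b]$. Each member has size at most $r+q_1b+1$, and every $r$-subset of
$[b]$ lies in some member. To see that such a family exists, draw
$\lceil2bq_1^{-r}\rceil$ sets from $\Sub_{q_1}([b])$ and discard those that are too
large. By Lemma~\ref{lem:facts}(2), one draw contains a fixed $r$-set and is kept
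with probability at least $q_1^r/2$. So some $r$-set is missed with probability at
most $2^be^{-b}<1$. Since $b$ is constant, the families can be found by exhaustive
search.

\head{The tree.}
Give a node with budget $r'$ and depth less than $\ell$ one child for each pair
$(r,A)$ with $0\le r\le\min(r',b)$ and $A\in\calC_r$. This child has label $A$ and
budget $r'-r$. Property (3) is immediate. A path omits at most
$\tau+\ell(q_1b+1)\le(q_1+2\kappa)B$ blocks. Together with the unused indices, this
removes at most $(q_1+3\kappa)n=qn\le m$ indices, which gives property (2).

\head{Size.}
There are at most $\binom{\tau+\ell}{\ell}\le(e(1+\tau/\ell))^\ell\le(2eb)^\ell$
sequences $(r_1,\dots,r_\ell)$ with sum at most $\tau$. Each accounts for at most
$(3b)^\ell q_1^{-\tau}$ leaves. By the choice of $b$, the total is at most
$(17b^2)^\ell q_1^{-\tau}\le17b^2q^{-(1+\theta)\tau}$.
\end{proof}

\begin{defn}[Sequential deletion score]
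Fix a query tree, and evaluate $f$ on the query of every leaf. For $y\in[K]$ and a
leaf $v$, let $h_y(v)=\infty$ if the value at $v$ exceeds $y$, and $h_y(v)=0$
otherwise. For an inner node $u$, let
\[
 h_y(u)=\min_{R\subseteq[b]}\Bigl(|R|+\max_{v\text{ child of }u,\ A_v\supseteq R}h_y(v)\Bigr),
\]
where an empty maximum is $0$. Finally, let $H_X(y)=\min(h_y(\mathrm{root}),\tau)$.
\end{defn}

\begin{lem}[Properties of the score]\label{lem:score}\leavevmode
\begin{enumerate}
\item \textbf{Sensitivity.} $|H_X(y)-H_{X'}(y)|\le1$ for all neighboring $X,X'$.
\item \textbf{Range.} $H_X$ is non-increasing. If all leaf values lie in
  $[y_-,y_+]$, then $H_X(y)=\tau$ for $y<y_-$ and $H_X(y)=0$ for $y\ge y_+$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Item 1.} Write $h$ and $h'$ for the node values on $X$ and $X'$. If the
changed record is unused, they are equal. Otherwise, suppose that it lies in block
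$j$ of group $i$. Let $u$ have depth $i-1$, and let $R$ attain the minimum for
$h(u)$. Every child $v$ with $A_v\supseteq R\cup\{j\}$ omits the changed record, so
$h'(v)=h(v)$. These children are among those allowed by $R$. Choosing $R\cup\{j\}$
therefore shows that $h'(u)\le h(u)+1$. The recurrence carries this inequality from
the children of a node to the node itself, and hence to the root. The reverse
inequality follows by symmetry.

\head{Item 2.} The recurrence is monotone in the leaf values $h_y(v)$, and these are
non-increasing in $y$. If they are all $0$, choosing $R=\emptyset$ gives $0$
everywhere. If they are all $\infty$, we claim that $h_y(u)>r$ for every node $u$
with budget $r$. This holds at the leaves. At an inner node, any $R$ with $|R|>r$
already costs more than $r$. For any other $R$, property (3) gives an allowed child
with budget $r-|R|$, and its value exceeds $r-|R|$ by induction.
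\end{proof}

\begin{thm}[Sharp exponent]\label{thm:sharp}
Let $u=\sqrt{\ln(2/\beta)}$, $v=\sqrt{2\ln(2K/\beta)}$ and
$\tau=\lceil(u+v)^2/\eps\rceil$. If $K=2$, let
$\tau=\lceil\frac2\eps\ln\frac1{2\beta}\rceil$ instead. There is a constant
$C=C(q,\theta)$ such that, if $m\ge qn$ and $n\ge C\tau$, there is an $\eps$-DP
wrapper with failure probability $\beta$ and cost $k=Cq^{-(1+\theta)\tau}$. Its
running time is $O(k(n+\tau^3))$.
\end{thm}

\begin{proof}
Use the tree of Lemma~\ref{lem:tree}. For $X\sim\calD^n$, the query of each leaf
has distribution $\calD^N$. By a union bound, all leaf values lie in
$I=[y_-,y_+]$ except with probability $k\Pr[f(Y)\notin I]$. It remains to release,
privately, a value that lies in $I$ with probability $1-\beta$ in this case.

If $K=2$, output $2$ when $H_X(1)+\Lap(1/\eps)>\tau/2$, and $1$ otherwise. By
Lemma~\ref{lem:score}, this is $\eps$-DP and errs with probability at most
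$\frac12e^{-\eps\tau/2}\le\beta$.

For $K>2$ we use the sparse vector technique~\cite{DNRRV09}, with one-sided noise
as in~\cite{CHU26}. Set
\[
 \sigma_1=\frac{u+v}{\eps u},\qquad\sigma_2=\frac{2(u+v)}{\eps v},\qquad\mu=\sigma_1u^2 .
\]
Draw $\eta_0\sim\Exp(\sigma_1)$ and $\eta_1,\dots,\eta_{K-1}\sim\Exp(\sigma_2)$
independently. Output the first $y<K$ with $H_X(y)\le\mu-\eta_0+\eta_y$, or $K$ if
there is none.

\head{Privacy.}
Suppose that a noise vector produces $y$ on $X$. Add $1$ to $\eta_0$ and, if $y<K$,
add $2$ to $\eta_y$. By Lemma~\ref{lem:score}(1), the new vector produces $y$ on any
neighbor $X'$. This translation reduces the density by a factor of at most
$e^{1/\sigma_1+2/\sigma_2}=e^\eps$.

\head{Accuracy.}
We have $\Pr[\eta_0>\mu]=\beta/2$. Also,
$\tau-\mu\ge v(u+v)/\eps=\sigma_2\ln(2K/\beta)$, so with probability $1-\beta/2$
every $\eta_y$ with $y\ge1$ is less than $\tau-\mu$. Hence, with probability
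$1-\beta$, all the thresholds $\mu-\eta_0+\eta_y$ lie in $[0,\tau)$. By
Lemma~\ref{lem:score}(2), the output is then at least $y_-$ and at most $y_+$.

\head{Running time.}
Forming the queries takes time $O(nk)$. The tree has $O(\tau k)$ nodes, so one value
of $H_X$ takes time $O(2^b\tau k)=O(\tau k)$. The function $H_X$ is constant on each
of at most $\tau+1$ intervals. Binary search finds these with
$O(\tau\log K)=O(\tau^2)$ evaluations. Given $\eta_0$, the probability of stopping at
$y$ is constant on each interval, so one geometric random variable per interval
simulates the scan.
\end{proof}

\begin{remark}[Very large ranges]
The score also serves for approximate DP. Beimel, Nissim and
Stemmer~\cite{BNS16} give an $(\eps,\delta)$-DP algorithm with the following
guarantee, for some $r=2^{O(\log^*K)}\eps^{-1}\ln(1/(\beta\delta))$. Given a
sensitivity-$1$ quasi-concave score on $[K]$ with maximum at least $r$, it returns a
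point of score at least $r/2$ with probability $1-\beta$. Take $\tau=\lceil2r\rceil$
and the score $\min(H_X(y-1),\tau-H_X(y))$, with $H_X(0):=\tau$. Its maximum is at
least $\tau/2$, and it is positive only on $[y_-,y_+]$. This recovers the $\log^*K$
dependence of~\cite{SS26} with no hitting set computation. We do not analyze the
running time of this final aggregation step.
\end{remark}

\section{Lower Bounds}

As in~\cite{LRSS25,SS26,BLMS26}, we hide a few records that a wrapper is unlikely to
avoid. The new step is to hide one such set for \emph{each} output value. A query
must then avoid two sets at once to learn anything, which doubles the exponent. We
use the following chain argument from~\cite{CHU26}.

\begin{lem}[Chains]\label{lem:chain}
Let $a_0,\dots,a_r\in[0,1]$ satisfy $a_{j+1}\le e^\eps a_j$ and
$1-a_j\le e^\eps(1-a_{j+1})$ for all $j<r$. If $a_0\le1/2<a_r$, then
$4a_0(1-a_r)e^{(r+1)\eps}\ge1$.
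\end{lem}

\begin{proof}
Choose $j$ with $a_j\le1/2<a_{j+1}$. Then $e^{(j+1)\eps}a_0\ge1/2$ and
$e^{(r-j)\eps}(1-a_r)\ge1/2$. Multiply the two inequalities.
\end{proof}

\begin{thm}[Query lower bound]\label{thm:lower}
Let $\calX=[0,1]$, and suppose that $t^*=\frac2\eps\ln\frac K{4\beta}$ satisfies
$6\le t^*\le n$. Every $\eps$-DP wrapper with cost $k$ and failure probability
$\beta$ satisfies:
\begin{enumerate}
\item $k\ge\frac13(n/m)^r$, where
  $r=\lfloor\frac1\eps\ln\frac{K-1}{2\beta}\rfloor$;
\item $k\ge\frac{\eps\beta}K(n/m)^{t^*-6}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $q=m/n$, and let $X$ be uniform on $[0,1]^n$. We use two facts. First, on a
uniform dataset and the constant function $y$, the wrapper outputs $y$ with
probability at least $1-\beta$. Second, a fixed query misses a uniformly random
$r$-subset of $[n]$ with probability $\binom mr/\binom nr\le q^r$. All the data
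values drawn below are distinct almost surely.

\head{Item 1.}
On $X$ and the constant function $1$, some $y\ne1$ is output with probability at most
$\beta/(K-1)$. Note that $r\le t^*\le n$. Draw a uniform $r$-subset $R$, and obtain
$X'$ from $X$ by replacing the entries in $R$ with fresh uniform values. Let $f$
equal $y$ on tuples that contain a fresh value, and $1$ elsewhere.

On $X$, the function $f$ answers every query with $1$. On $X'$, it answers $y$ unless
the query misses $R$. Since $X'$ is uniform and independent of $R$, the run on $X'$
with the constant function $y$ is independent of $R$. It makes a query that misses
$R$ with probability at most $kq^r$. Applying privacy $r$ times for each fixed $f$,
and averaging,
\[
 1-\beta-kq^r\le\Pr[W^f(X')=y]\le e^{\eps r}\frac\beta{K-1}\le\frac12 .
\]
Hence $kq^r\ge1/3$.

\head{Item 2.}
Now let $r=\lceil t^*/2\rceil-3$. Draw independent uniform $r$-subsets
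$R_1,\dots,R_K$. For each $y$, obtain $X^{(y)}$ from $X$ by replacing the entries in
$R_y$ with fresh uniform values, which we call $y$-values. Define $f$ as follows.
\begin{itemize}
\item If a tuple contains a $y$-value for some $y$, then $f$ is the least such $y$.
\item If a tuple equals $X_T$ and $T$ misses some $R_y$, then $f$ is the least such
  $y$.
\item On all other tuples, $f=1$.
\end{itemize}

Consider a query $T$ on $X^{(y)}$. If $T$ meets $R_y$, the answer is $y$. If $T$
misses $R_y$, the answer is still $y$, unless $T$ also misses $R_z$ for some
$z\ne y$. The dataset $X^{(y)}$ is uniform and independent of $R_1,\dots,R_K$.
Comparing with the constant function $y$ as in Item 1, we get
\[
 \Pr[W^f(X^{(y)})=y]\ge1-\beta-kKq^{2r}\qquad\text{for every }y .
\]

Choose $y$ with $\Pr[W^f(X)=y]\le1/K$. Let $a_j$ be the probability of the output $y$
after the first $j$ of the $r$ replacements that lead from $X$ to $X^{(y)}$. The
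privacy inequalities hold for each fixed $f$ and pair of neighbors, so they hold for
the averages $a_j$. Suppose that $kKq^{2r}\le\eps\beta$. Then
$1-a_r\le\beta e^\eps<1/2$, and Lemma~\ref{lem:chain} gives
$e^{(r+2)\eps}\ge K/(4\beta)$. This says that $r+2\ge t^*/2$, contradicting the
choice of $r$. Therefore $k>(\eps\beta/K)q^{-2r}$, and $2r\ge t^*-6$.
\end{proof}

\section{Application to Linear Regression}\label{sec:app}

Estimating one coefficient of a regression is the motivating example
of~\cite{BLMS26}. The least squares coefficient is not monotone, so they reach it by
comparing empirical losses. We can wrap it directly.

Each record is a pair $(x,x^\top w+\sigma e)$, where
$x\sim\mathcal N(0,\Sigma)$ in $\mathbb R^d$ with $\Sigma$ positive definite, and
$e\sim\mathcal N(0,1)$ is independent of $x$. The parameters $w$, $\sigma$ and
$\Sigma$ are unknown. We are given a grid of $K$ points with spacing $\xi$ whose
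convex hull contains $w_1$.

\begin{cor}[One regression coefficient]
Fix $\kappa>0$. For every $\alpha\in(0,1]$ there is an $\eps$-DP algorithm that uses
$n=(1+\kappa)d+O_\kappa(t/\alpha^2)$ records and time
$(K/\beta)^{O_\kappa(1/\eps)}\,\mathrm{poly}(n)$. With probability at least
$1-2\beta$, its output $\widehat w_1$ satisfies
\[
 |\widehat w_1-w_1|\le\alpha\sigma\sqrt{(\Sigma^{-1})_{11}}+\xi .
\]
\end{cor}

\begin{proof}
Take $C$, $\tau$ and $k$ from Theorem~\ref{thm:sharp} with $q=\kappa/(1+\kappa)$ and
$\theta=1$. Then $\tau=O(t)$ and $k=e^{O_\kappa(t)}$. Let
\[
 \nu=\lceil16\alpha^{-2}\ln(3k/\beta)+C\tau\rceil,\qquad N=d-1+\nu,\qquad
 n=\lceil(1+\kappa)N\rceil .
\]
Then $m\ge qn$ and $n\ge C\tau$. Let $f$ be the first coordinate of the least squares
estimate on $N$ records, rounded to the nearest grid point.

Before rounding, its error is distributed as
$\sigma\sqrt{(\Sigma^{-1})_{11}}\,Z/\sqrt V$, where $Z\sim\mathcal N(0,1)$ and
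$V\sim\chi^2_\nu$ are independent. The standard tail bounds give
$\Pr[V\le\nu/2]\le e^{-\nu/16}$ and
$\Pr[|Z|>\alpha\sqrt{\nu/2}]\le2e^{-\alpha^2\nu/4}$. So $f$ violates the stated
bound with probability at most $3e^{-\alpha^2\nu/16}\le\beta/k$. The grid points that
satisfy the bound form an interval, and Theorem~\ref{thm:sharp} applies.
\end{proof}

\end{document}
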